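\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\ot{\otimes}
\def\tl{\triangleleft}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\VdB{\mathrm{VdB}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\m{\mathfrak{m}}

\title{A short proof of Hochschild duality\\ for localizations and smash products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Farinati's theorem that Van den Bergh duality passes
from an algebra $A$ to its smash product with a Calabi--Yau Hopf algebra $H$.
One explicit formula gives the vanishing of the cohomology, the dualizing
bimodule, its invertibility and the bijectivity of the antipode. The
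preliminary lemmas also prove the companion theorem on localization. We finish
with an example showing that the original description of the dualizing
bimodule must in general be twisted by the square of the antipode.
\end{abstract}

\section*{Introduction}

An algebra $A$ has Van den Bergh duality in dimension $n$ when
$H^{\bullet}(A,-)\cong H_{n-\bullet}(A,U_A\ot_A-)$ for an invertible bimodule
$U_A$. Farinati \cite{F} showed that this property is inherited by suitable
localizations of $A$, and by $B=A\#H$ when the Hopf algebra $H$ has the duality
with $U_H\cong H$. The purpose of this note is to simplify the proof of the
second result (theorem \ref{smash}). The first one (theorem \ref{loc}) is
obtained on the way.

One point of the statement needs a correction. In \cite{F} the dualizing
bimodule is $U_A\#H$, formed with an action satisfying
$h(aub)=h_1(a)h_2(u)h_3(b)$. This is right when the antipode satisfies
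$S^2=\id$, but in general no such action on $U_A$ exists (section 3). We prove
the theorem with no restriction on $S$, using the version of $U_A\#H$ twisted by
$S^2$ that appears in \cite{RRZ,LM}.

The proof in \cite{F} compares the two spectral sequences of \c Stefan
\cite{St}. As observed in \cite[Remark 5.8]{GK}, it does not completely
determine the bimodule $U_B$. A complete proof, of a more general theorem, is
due to Le Meur \cite{LM}. He first studies the antipode, and then develops a
theory of equivariant differential graded bimodules in order to build an
equivariant model of $\mathrm{RHom}_{A^e}(A,A^e)$. Zhu \cite{Z} treats Hopf
Galois extensions of skew Calabi--Yau algebras. He points out where the
difficulty lies: the space $W=H^n(A,B^e)$ is both an $H$-module and a
$B$-bimodule, and injective resolutions display the first structure while
projective ones display the second. He overcomes it by adding a comodule
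structure and applying structure theorems for Hopf modules. Invertibility then
comes from a criterion on tilting complexes, while the smoothness of $B$ and the
bijectivity of $S$ are quoted from \cite{LWZ} and \cite{LM}.

Our observation is that $A^e$ is itself a $B$-bimodule, and that $B^e$ is
obtained from it by an exact functor $M\mapsto H\ot M\ot H$ which commutes with
taking $A$-invariants. Both structures on $W$ can therefore be read from a
one-line computation in degree zero (lemma \ref{key}). No equivariant model,
Hopf module theory or spectral sequence is needed. Invertibility reduces to the
bijectivity of an explicit map $H\ot U_A\to U_A\ot H$, and the case $A=k$ of the
same computation shows that $S$ is bijective. We use nothing about Hopf algebras
beyond the elementary properties of the antipode.

Several ingredients are borrowed, although we prove them all. Lemma \ref{base}
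is the flat base change used in \cite{F} for localization. The action
(\ref{MU}) is the Miyashita--Ulbrich action. Lemma \ref{res} rests on the
adjunction that underlies \c Stefan's spectral sequence (see also \cite{Z}), and
its smoothness assertion is due to Liu, Wu and Zhu \cite{LWZ}. The computation
for $A=k$ goes back to Brown and Zhang \cite{BZ}, and its consequence for the
antipode to Le Meur \cite{LM}.

\subsection*{General notations}

We work over an arbitrary field $k$, and $\ot$ means $\ot_k$. Bimodules over an
algebra $A$ are identified with left modules over $A^e=A\ot A^{\op}$. We write
$H^{\bullet}(A,M)=\Ext^{\bullet}_{A^e}(A,M)$ and
\[M^A=H^0(A,M)=\{m\in M: am=ma \text{ for all } a\in A\}.\]
As coefficients, $A^e$ carries the outer structure
$a(s\ot t)b=as\ot tb$. The {\bf inner} structure
$a\cdot(s\ot t)\cdot b=sb\ot at$ commutes with it, and makes
$H^{\bullet}(A,A^e)$ a bimodule.

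A module is {\bf perfect} if it has a finite resolution by finitely generated
projectives. Finite sums and direct summands of perfect modules are perfect, and
so is any module having a finite resolution by perfect modules. By Morita's
theorem, a $B$-bimodule $V$ is invertible if and only if it is a finitely
generated projective generator as a right module and left multiplication
$B\to\End(V_B)$ is bijective.

For a Hopf algebra we denote the counit by $\epsilon$, the antipode by $S$, and
the coproduct by $h\mapsto h_1\ot h_2$.

\section*{Van den Bergh duality}

We write $A\in\VdB(n)$ if $A$ is a perfect bimodule, $H^i(A,A^e)=0$ for
$i\neq n$, and the {\bf dualizing bimodule} $U_A:=H^n(A,A^e)$ is invertible.

\begin{teo}[\cite{VdB}]
If $A\in\VdB(n)$, then $H^{\bullet}(A,M)\cong H_{n-\bullet}(A,U_A\ot_AM)$,
naturally in the bimodule $M$.
\end{teo}

Conversely, such a natural duality implies that $A\in\VdB(n)$. Indeed, it shows
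that $H^{\bullet}(A,-)$ commutes with direct limits and vanishes above degree
$n$, so $A$ is perfect by \cite{Br}; the other conditions follow by taking
$M=A^e$. Thus $\VdB(n)$ is the class studied in \cite{F}.

\section{Localization}

Throughout this section $A\in\VdB(n)$, $U=U_A$, and $A\to B$ is an algebra map
making $B$ flat over $A$ on both sides. The functor
$B^e\ot_{A^e}-=B\ot_A-\ot_AB$ is then exact, so injective $B$-bimodules are
injective as $A$-bimodules. The two lemmas below will be used again for smash
products.

\begin{lem}\label{base}
The $B$-bimodule $B\ot_AB$ is perfect, and $H^i(A,B^e)=0$ for $i\ne n$. The map
$U\to H^n(A,B^e)$ induced by $A^e\to B^e$ extends to an isomorphism of
$B$-bimodules $B\ot_AU\ot_AB\cong H^n(A,B^e)$.
\end{lem}
\begin{proof}
Let $P\to A$ be a finite resolution by finitely generated projective bimodules.
Then $B^e\ot_{A^e}P$ is such a resolution of $B\ot_AB$. For the rest, take
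cohomology in
\[\Hom_{A^e}(P,B^e)=\Hom_{A^e}(P,A^e)\ot_{A^e}B^e\]
and use flatness.
\end{proof}

\begin{lem}\label{inv}
Let $V$ be a $B$-bimodule and $U\to V$ a map of $A$-bimodules. If the induced
maps $U\ot_AB\to V$ and $B\ot_AU\to V$ are bijective, then $V$ is invertible.
\end{lem}
\begin{proof}
The right $B$-module $V\cong U\ot_AB$ is a finitely generated projective
generator, because $U$ is one over $A$. Since $-\ot_AU$ is an equivalence, we
have bijections between spaces of right module maps
\[B=\Hom_A(A,B)\cong\Hom_A(U,B\ot_AU)\cong\Hom_A(U,V)\cong\Hom_B(V,V).\]
Their composite sends $b$ to left multiplication by $b$.
\end{proof}

\begin{teo}\label{loc}
Assume moreover that multiplication $B\ot_AB\to B$ is bijective and that
$B\ot_AU\cong U\ot_AB$ as $A$-bimodules. Then $B\in\VdB(n)$ and
$U_B\cong B\ot_AU\ot_AB\cong B\ot_AU$.
\end{teo}
\begin{proof}
Applying $\Hom_{B^e}(-,M)$ to $B\ot_AB\cong B$ gives $M^B=M^A$ for every
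$B$-bimodule $M$, and hence $H^{\bullet}(B,M)=H^{\bullet}(A,M)$. By lemma
\ref{base}, it remains to see that $V=B\ot_AU\ot_AB$ is invertible.

For a right $B$-module $X$, the map $X\to X\ot_AB=X\ot_B(B\ot_AB)$ is bijective.
This property depends only on the right $A$-module $X$, so it holds for
$B\ot_AU\cong U\ot_AB$. Thus $B\ot_AU\to V$ is bijective. By symmetry so is
$U\ot_AB\to V$, and lemma \ref{inv} applies.
\end{proof}

\section{Smash products}

From now on $H\in\VdB(d)$ is a Hopf algebra with $U_H\cong H$, and
$A\in\VdB(n)$ is a left $H$-module algebra. We put $U=U_A$ and $B=A\#H$. So
$B=A\ot H$, and in $B$ one has
\[ha=h_1(a)h_2,\qquad aS(h)=S(h_1)h_2(a).\]
For a left $H$-module $X$, consider the map
\[c_X:H\ot X\to X\ot H,\qquad h\ot v\mapsto h_1(v)\ot h_2.\]
If $S$ is bijective, $c_X$ has inverse $v\ot h\mapsto h_2\ot S^{-1}(h_1)(v)$.
Until theorem \ref{smash} we assume that
\[\text{the multiplication map } c_A:H\ot A\to B\text{ is bijective.}\tag{$*$}\]
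This is obvious for $A=k$, and we will deduce from that case that it always
holds. Under $(*)$, $B$ is free over $A$ on both sides, and lemma \ref{base}
gives
\[W:=H^n(A,B^e)=B\ot_AU\ot_AB=H\ot U\ot H.\]
For $x,y\in H$ and $u\in U$, we write $xuy$ for the element $x\ot u\ot y$ of $W$.

If $M$ is a $B$-bimodule, then $M^A$ is a right $H$-module by
\begin{equation}\label{MU}
m\tl h=S(h_1)\,m\,h_2 .
\end{equation}
Indeed, for $m\in M^A$ and $a\in A$,
\[aS(h_1)mh_2=S(h_1)h_2(a)mh_3=S(h_1)mh_2(a)h_3=S(h_1)mh_2a.\]
Applying this to an injective resolution of the $B$-bimodule $M$, we get an
action on $H^{\bullet}(A,M)$ which is natural in $M$. In particular $H$ acts on
$W$, commuting with its $B$-bimodule structure. It also acts on $U$, because by
$(*)$ the $B$-bimodule
\[N=(B\ot_Hk)\ot(k\ot_HB)\]
is just $A^e$ as an $A$-bimodule. We make $U$ a left $H$-module by
$h(u):=u\tl S(h)$. When $H$ is a group algebra, this is the usual action of
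automorphisms of $A$ on $H^n(A,A^e)$.

\begin{lem}\label{key}
The action of $H$ on $W$ is given by
\begin{equation}\label{action}
(xuy)\tl h=xh_3\,(u\tl h_2)\,S(h_1)y .
\end{equation}
Consequently $W$ is a free $H$-module: the map $(U\ot_AB)\ot H\to W$,
$w\ot h\mapsto w\tl h$, is bijective, with inverse
\begin{equation}\label{inverse}
xuy\mapsto x_1(u)S^2(x_2)y\ot x_3 .
\end{equation}
\end{lem}
\begin{proof}
The map $ah\mapsto ah_1\ot h_2$ is an algebra map $B\to B\ot H$. So for any
$B$-bimodule $M$, the space $T(M)=H\ot M\ot H$ is a $B$-bimodule, with $A$ acting
only on the middle factor and
\[h(y\ot m\ot x)h'=h_2y\ot h_1mh'_1\ot xh'_2 .\]
Clearly $T$ is exact and $T(M)^A=H\ot M^A\ot H$. On this space, (\ref{MU}) reads
\begin{equation}\label{zero}
(y\ot m\ot x)\tl h=S(h_1)y\ot (m\tl h_2)\ot xh_3 .
\end{equation}
The bimodule map $\phi:B^e\to T(N)$ with $\phi(1\ot1)=1\ot(1\ot1)\ot1$ satisfies
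\[\phi(ay\ot xa')=y\ot(a\ot a')\ot x\qquad(a,a'\in A,\ x,y\in H),\]
so it is an isomorphism by $(*)$.

Take injective resolutions of $B$-bimodules $N\to I$ and $B^e\to J$. Since
$T(I)$ is a resolution of $T(N)$, the map $\phi^{-1}$ lifts to a map of
complexes of $B$-bimodules $f:T(I)\to J$. Passing to $A$-invariants and then to
cohomology, we get an $H$-linear map $H\ot U\ot H\to W$, where $H$ acts on the
source by (\ref{zero}). This map sends $y\ot u\ot x$ to $xuy$. Indeed, for fixed
$x$ and $y$, the map $m\mapsto f(y\ot m\ot x)$ is an $A^e$-linear chain map
$I\to J$ lifting $a\ot a'\mapsto ay\ot xa'=x\cdot(a\ot a')\cdot y$. This proves
(\ref{action}).

Formula (\ref{action}) says that $W=V\ot H$ with the diagonal right action,
where the last factor contains $x$, and $V=U\ot H$ has the action
$(u\ot y)h=(u\tl h_2)\ot S(h_1)y$. For any right $H$-module $V$, the map
$v\ot h\mapsto vh_1\ot h_2$ has inverse $v\ot x\mapsto vS(x_1)\ot x_2$. In our
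case this inverse is (\ref{inverse}).
\end{proof}

\begin{lem}\label{res}
The bimodule $B$ is perfect, $H^i(B,B^e)=0$ for $i\neq n+d$, and
$H^{n+d}(B,B^e)\cong W\ot_Hk$ as $B$-bimodules.
\end{lem}
\begin{proof}
Let $R\to H$ be a finite resolution by finitely generated projective
$H$-bimodules. It splits as a complex of left modules, so $Q=k\ot_HR$ is a
finite resolution of $k$ by finitely generated projective right $H$-modules. Its
dual is
\[Q^*=\Hom_H(Q,H)=\Hom_{H^e}(R,H^e)\ot_Hk.\]
The bounded complex $\Hom_{H^e}(R,H^e)$ splits as a complex of right modules,
since its terms and its cohomology are projective. Hence the only cohomology of
$Q^*$ is $U_H\ot_Hk\cong k$, in degree $d$.

Put $C=B\ot_AB$, so that $\Hom_{B^e}(C,M)=M^A$. The action (\ref{MU}) comes from
the left action $h(b\ot b')=bS(h_1)\ot h_2b'$ of $H$ on $C$ by bimodule
endomorphisms. This action is free, because the map
\[H\ot B\to C=B\ot H,\qquad h\ot b\mapsto h(b\ot1)=bS(h_1)\ot h_2\]
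has inverse $b\ot h\mapsto h_2\ot bh_1$. Under this bijection the multiplication
$C\to B$ becomes $\epsilon\ot\id$, so $k\ot_HC\cong B$ as bimodules. Therefore
$Q\ot_HC$ is a finite resolution of $B$ by direct summands of finite sums of
copies of $C$. By lemma \ref{base}, $B$ is perfect.

With $J$ an injective resolution of $B^e$, we also get a quasi-isomorphism
\[\Hom_{B^e}(B,J)\to\Hom_{B^e}(Q\ot_HC,J)=\Hom_H(Q,J^A)=J^A\ot_HQ^* .\]
By lemma \ref{base}, the truncation maps $J^A\leftarrow\tau_{\le n}J^A\to W$,
with $W$ placed in degree $n$, are quasi-isomorphisms. They remain so after
tensoring with the bounded complex of projectives $Q^*$. Since $W$ is free over
$H$, we obtain
\begin{equation}\label{coh}
H^{i}(B,B^e)\cong H^{i-n}(W\ot_HQ^*)=W\ot_HH^{i-n}(Q^*).
\end{equation}
Each inner multiplication on $B^e$ lifts to an endomorphism of $J$, and all the
maps above commute with the lift. So (\ref{coh}) is an isomorphism of
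$B$-bimodules.
\end{proof}

\begin{teo}\label{smash}
Let $H\in\VdB(d)$ be a Hopf algebra with $U_H\cong H$, and let $A\in\VdB(n)$ be
any $H$-module algebra. Then $A\#H\in\VdB(n+d)$. Its dualizing bimodule is
$U_A\#H$, that is, the space $U_A\ot H$ with the actions
\begin{equation}\label{bimod}
(ah)(u\ot y)=a\,h_1(u)\ot S^2(h_2)y,\qquad
(u\ot y)(ah)=u\,y_1(a)\ot y_2h .
\end{equation}
\end{teo}
\begin{proof}
Suppose first that $(*)$ holds. By lemmas \ref{res} and \ref{key}, $B$ is
perfect and $H^{\bullet}(B,B^e)$ is concentrated in degree $n+d$, where it is
\[W\ot_Hk\cong U\ot_AB=U\ot H .\]
This identification is left $A$-linear and right $B$-linear, and by
(\ref{inverse}) it sends the class of $huy$ to $h_1(u)\ot S^2(h_2)y$. So the
bimodule structure is (\ref{bimod}).

Apply this to $A=k$. It says that $U_H$ is the regular right module $H$, with
$h$ acting on the left as multiplication by $S^2(h)$. As $U_H$ is invertible,
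the map $S^2:H\to\End(H_H)=H$ is bijective. Hence $S$ is bijective, and $(*)$
holds for every $A$.

Finally, consider $U\to U\#H$, $u\mapsto u\ot1$. The induced map
$U\ot_AB\to U\#H$ is the identity of $U\ot H$. The induced map
$B\ot_AU=H\ot U\to U\#H$ is $(\id\ot S^2)\circ c_U$, which is also bijective. By
lemma \ref{inv}, $U\#H$ is invertible.
\end{proof}

\begin{rem}
The bimodule axioms for (\ref{bimod}) did not have to be checked, since the
structure was transported from $H^{n+d}(B,B^e)$. Computing $h(aub\ot1)$ in two
ways and applying $\id\ot\epsilon$, we get as a consequence
\[h(aub)=h_1(a)\,h_2(u)\,S^2(h_3)(b)\qquad(a,b\in A,\ u\in U).\]
If $S^2=\id$, for instance for group algebras and enveloping algebras, this rule
and (\ref{bimod}) are exactly the formulas of \cite{F}.
\end{rem}

\begin{rem}
The same proof covers every Hopf algebra $H\in\VdB(d)$, which is the generality
of \cite{LM}. The hypothesis $U_H\cong H$ served only to identify
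$L=U_H\ot_Hk$ with $k$. Without it, (\ref{coh}) gives
\[H^{n+d}(B,B^e)\cong W\ot_HL\cong(U\ot_AB)\ot L.\]
For $A=k$, this shows that $U_H$ is a free right module of rank $r=\dim L$. By
invertibility, $0<r<\infty$ and $H\cong M_r(H)$. The counit then gives an algebra
map $M_r(k)\to k$, so $r=1$ and $H$ acts on $L$ by a character $\chi$. By
(\ref{inverse}), formula (\ref{bimod}) holds with $S^2$ replaced by
$\nu(h)=S^2(h_1)\chi(h_2)$. The case $A=k$ shows that $\nu$ is bijective. So is
$S$, because $h\mapsto h_1\chi(h_2)$ has inverse $h\mapsto h_1\chi(Sh_2)$.
Invertibility follows as before.
\end{rem}

\section{The example $k_q[X,Y]\#U_q(\mathfrak{sl}_2)$}

This section is not needed for the proofs above. It shows that the twist by
$S^2$ cannot be avoided by choosing another action on $U_A$.

Let $k=\mathbb{C}$, and let $q\in k^{\times}$ be not a root of unity. The Hopf
algebra $H=U_q(\mathfrak{sl}_2)$ belongs to $\VdB(3)$, with $U_H\cong H$ (see
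\cite{C,BZ}). We follow the conventions of \cite[Chapter VII]{K}, so that
$\Delta K=K\ot K$ and $\Delta E=1\ot E+E\ot K$. The quantum plane
$A=k\langle X,Y\rangle/(YX-qXY)$ is a graded $H$-module algebra with $E(Y)=X$.
Its Koszul resolution shows that $A\in\VdB(2)$, and that $U=U_A$ is free on each
side on a generator $u$ with
\[uX=q^{-1}Xu,\qquad uY=qYu .\]

\begin{ex}
There is no $H$-module structure on $U$ such that
$h(avb)=h_1(a)h_2(v)h_3(b)$ for all $h\in H$, $a,b\in A$ and $v\in U$.
\end{ex}
\begin{proof}
Suppose there is one, and let $\m=(X,Y)$. Then $\m U=U\m$ is a submodule of
codimension one. On a one-dimensional $H$-module, $E$ acts by $0$ and $K$ by
$\pm1$. Hence $E(u)\in\m U$ and $K(u)\in\pm u+\m U$. Modulo $\m^2U$ we get
\begin{align*}
E(uY)&=uE(Y)+E(u)K(Y)\equiv q^{-1}Xu,\\
E(qYu)&=qYE(u)+qE(Y)K(u)\equiv\pm\, qXu .
\end{align*}
Since $uY=qYu$ and $Xu\notin\m^2U$, it follows that $q^2=\pm1$, a contradiction.
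\end{proof}

\end{document}
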